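# Sobolev embeddings for multiplicative noise: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agresti, Germ and Veraar gave a sufficient condition on a Gaussian series $\xi$ for the estimate $(\mathbb E\|g\xi\|^2_{H^{-s,q}})^{1/2}\le C\|g\|_{L^\eta}$, where $1<\eta<q<\infty$. We determine all noises for which this estimate holds, on every open set and for every $s>0$. The criterion is a moment bound for test functions supported in balls, and it does not require Gaussianity. For $s<d/q'$ the estimate self-improves to an optimal Besov estimate. As applications, we remove the logarithmic correction previously needed for scale-invariant noise, find the exact range for Matérn fields on arbitrary domains, and characterise the corresponding maximal regularity estimate for the stochastic heat equation.

## 1. Introduction

Throughout, $\mathcal O\subseteq\mathbb R^d$ is a nonempty open set, $s>0$, and $1<\eta<q<\infty$. Primes denote conjugate exponents. Functions on $\mathcal O$ are extended by zero, and Sobolev and Besov norms are taken on $\mathbb R^d$. The products $g\xi$ below are supported in $\overline{\mathcal O}$, so our estimates hold in the space $\widetilde H^{-s,q}(\mathcal O)$ of [1]. Implicit constants do not depend on $\mathcal O$, on $g$, or on the noise.

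### 1.1. Previous results

Let $(f_n)$ be orthonormal in $L^2(\mathcal O)$, let $(\gamma_n)$ be independent standard Gaussians, and let $2\le\zeta\le\infty$. Agresti, Germ and Veraar [1, Theorem 1.1] proved that

$$\Big(\mathbb E\Big\|g\sum_n\gamma_n\mu_nf_n\Big\|_{H^{-s,q}}^2\Big)^{1/2}\lesssim\Big(\sum_n|\mu_n|^\zeta\|f_n\|_\infty^2\Big)^{1/\zeta}\|g\|_\eta \tag{1}$$

whenever $s<d$ and

$$\frac sd+\frac1q\ge\frac1\eta+\frac12-\frac1\zeta,\qquad \frac1\eta-\frac1\zeta<\frac12 .$$

For $\zeta=\infty$ the sequence norm is $\sup_n|\mu_n|$. The weighted summability condition goes back to Cerrai [4]. The paper [1] also proves:

- a homogeneous version of (1);
- a version for colourings in $[\mathcal L(L^2,L^\infty),\mathcal L(L^2)]_{1-2/\zeta}$, including Fourier multipliers with symbol in $L^\zeta$;
- optimality of the exponents for the class of colourings as a whole.

These results do not decide whether a given noise satisfies the estimate. They underlie the nonlinear theory in [2], and we know of no later improvement. For stationary noise, sufficient conditions of reinforced Dalang type are used in [6].

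For a deterministic function $f$, the inequality $\|gf\|_{H^{-s,q}}\le C\|g\|_\eta$ is dual to a trace inequality. It was characterised by a condition on balls by Adams [3] and, in the limiting case $s=d/q'$, by Maz'ya and Preobrazhenskii [10]. Those theorems cannot be applied pathwise to rough noise, whose paths are not functions.

### 1.2. Main theorems

Put $a=d/q'-s$, and for $0<r\le1$ let

$$\kappa(r)=\begin{cases}r^a,&a>0,\\ (\log(e/r))^{-1/q},&a=0,\\ 1,&a<0.\end{cases}$$

A *random field* is a linear map $\xi:C_c^\infty(\mathcal O)\to L^p(\Omega)$. For a space $X$ of distributions, $g\xi\in L^p(\Omega;X)$ means that some $U\in L^p(\Omega;X)$ satisfies $\langle U,\varphi\rangle=\xi(g\varphi)$ almost surely for each $\varphi\in C_c^\infty(\mathbb R^d)$. Such a $U$ is unique, and we call it $g\xi$.

Let $[\xi]\in[0,\infty]$ be the least constant such that

$$\|\xi(\phi)\|_{L^p(\Omega)}\le[\xi]\,\kappa(r)\,\|\phi\|_\eta \tag{2}$$

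for all open balls $B$ of radius $r\le1$ and all $\phi\in C_c^\infty(\mathcal O\cap B)$. If $[\xi]<\infty$, a partition of unity and density extend $\xi$ to all boundedly supported functions in $L^\eta(\mathcal O)$, and (2) persists.

**Theorem 1.** Let $\eta<p<\infty$, and let $\xi$ be any random field.

**(a)** There is a constant $C$ such that

$$\|g\xi\|_{L^p(\Omega;H^{-s,q})}\le C\|g\|_\eta\qquad\text{for all }g\in C_c^\infty(\mathcal O) \tag{3}$$

if and only if $[\xi]<\infty$. The least $C$ is comparable to $[\xi]$, and (3) then holds for all $g\in L^\eta(\mathcal O)$.

**(b)** If $a>0$, the same is true with $B^{-s}_{q,\eta}$ in place of $H^{-s,q}$.

**(c)** If $a>0$, the same is true with $\dot H^{-s,q}$ in place of $H^{-s,q}$, provided (2) is imposed for all $r>0$, with $\kappa(r)=r^a$.

Section 6 shows that neither $\eta<p$ nor $\eta<q$ can be relaxed to equality, and that the Besov index $\eta$ is optimal.

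Now let $\mathcal H$ be a Hilbert space with orthonormal basis $(h_n)$, and let $R:\mathcal H\to\mathcal D'(\mathcal O)$ be continuous and linear. Define the Morrey norm

$$\|R\|_{\mathcal M}=\sup_{\|h\|\le1}\ \sup_{x\in\mathbb R^d,\ 0<r\le1}\frac{\|Rh\|_{L^{\eta'}(\mathcal O\cap B(x,r))}}{\kappa(r)} .$$

Write $M_g$ for multiplication by $g$. Recall that $\|T\|_{\gamma(\mathcal H,X)}$ is the $L^2(\Omega;X)$-norm of $\sum_n\gamma_nTh_n$, taken to be infinite if the series diverges.

**Theorem 2.** With suprema over $g\in C_c^\infty(\mathcal O)$ satisfying $\|g\|_\eta\le1$,

$$\sup_g\|M_gR\|_{\gamma(\mathcal H,H^{-s,q})}\ \simeq\ \sup_g\|M_gR\|_{\mathcal L(\mathcal H,H^{-s,q})}\ \simeq\ \|R\|_{\mathcal M}.$$

If these quantities are finite, then for every $g\in L^\eta(\mathcal O)$ the series $\sum_n\gamma_n\,gRh_n$ converges in $L^2(\Omega;H^{-s,q})$, with norm $\lesssim\|R\|_{\mathcal M}\|g\|_\eta$. The variants (b) and (c) of Theorem 1 hold as well.

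The second equivalence is the classical trace theorem. The first is new: the Gaussian estimate follows from mere boundedness.

### 1.3. Consequences

For $2\le\zeta\le\infty$, put $1/\zeta^*=1/2-1/\zeta$ and consider the condition

$$\frac sd+\frac1q\ge\frac1\eta+\frac12-\frac1\zeta,\qquad\frac1\eta-\frac1\zeta\le\frac12,\qquad\text{with at least one inequality strict.}\tag{P}$$

**Corollary 3.** Under (P), $\|R\|_{\mathcal M}\lesssim\|R\|_{\mathcal L(\mathcal H,L^{\zeta^*})}$. Moreover, for $2<\zeta<\infty$ the following hold.

1. Under (P), the sequence norm in (1) can be replaced by the smaller quantity
$$K_\zeta(\mu)=\sup_{t>0}\ t\,\Big\|\sum_{|\mu_n|>t}|f_n|^2\Big\|_\infty^{1/\zeta}.$$
2. Under (P), $\|R\|_{\mathcal M}<\infty$ for every Fourier multiplier $R$ on $\mathcal H=L^2(\mathbb R^d)$ with symbol in weak $L^\zeta$.
3. Let $\Delta_D$ be the Dirichlet Laplacian on an arbitrary open set $\mathcal O$, let $\alpha=d/\zeta$, and let $R=(1-\Delta_D)^{-\alpha/2}$ on $L^2(\mathcal O)$. Then $\|R\|_{\mathcal M}<\infty$ if and only if (P) holds.

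If the first inequality in (P) is an equality, the resulting estimates also hold in $\dot H^{-s,q}$.

For the Haar basis with $|\mu_{j,k}|\le2^{-j\alpha}$, $j\in\mathbb Z$, and $0<\alpha<d/2$, the sum in item 1 is $\lesssim\sum_{2^{-j\alpha}>t}2^{jd}\lesssim t^{-d/\alpha}$. Thus the scale-invariant noise of [1, §1.1] is admissible at $\zeta=d/\alpha$, without the logarithmic correction required there. Item 2 does the same for Riesz and Matérn noise on $\mathbb R^d$.

For item 3, the previous result [1, Theorem 6.2] requires a smooth bounded domain, strict inequalities, and $\alpha/(2d-1)$ in place of $\alpha/d$. For $d=3$, $\alpha=1$, $\eta=4$, $q=6$, it requires $s>23/20$. The exact range is $s\ge3/4$.

**Corollary 4.** Let $2\le\eta<p<\infty$. Let $\xi$ be a real centred stationary Gaussian field on $\mathbb R^d$ whose correlation is a nonnegative Radon measure $\Gamma$. Then (3) holds if and only if

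$$\sup_{0<r\le1}\ r^{d-2d/\eta}\,\kappa(r)^{-2}\,\Gamma(B(0,r))<\infty .$$

**Corollary 5.** Let $\mathcal O=\mathbb R^d$, $q\ge2$, $2<p<\infty$ and $0<T<\infty$. Let $W$ be an $\mathcal H$-cylindrical Brownian motion, and let $u(t)=\int_0^te^{(t-\tau)\Delta}M_{g(\tau)}R\,dW(\tau)$. If $\|R\|_{\mathcal M}<\infty$, then

$$\mathbb E\|u\|^p_{L^p(0,T;H^{1-s,q})}\le C\,\mathbb E\|g\|^p_{L^p(0,T;L^\eta)}$$

for all progressively measurable $g$. Conversely, if this holds for all deterministic, time-independent $g\in C_c^\infty$, then $\|R\|_{\mathcal M}<\infty$.

The proof of Theorem 1 does not use the interpolation method of [1]. We split the dyadic tree into chains that follow the mass of $|g|^\eta$, which is the heavy-path decomposition of Sleator and Tarjan [13]. On each chain we combine a Hardy-type argument with the Christ–Kiselev maximal inequality.

## 2. Necessity in Theorem 1

Fix $\chi_0\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball. Let $B$ have radius $r\le1$. After a translation it is centred at $0$. We construct $\chi\in C_c^\infty$ with

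$$\chi=1\text{ on }B,\qquad\|\chi\|_{H^{s,q'}}\simeq\|\chi\|_{q'}+\|(-\Delta)^{s/2}\chi\|_{q'}\lesssim\kappa(r).$$

For $a<0$ take $\chi=\chi_0$. For $a>0$ take $\chi=\chi_0(\cdot/r)$.

For $a=0$, choose $J\ge1$ with $2^{-J}<r\le2^{1-J}$, and put $\chi=J^{-1}\sum_{j=0}^{J-1}\chi_0(2^j\cdot)$. Then $\|\chi\|_{q'}\lesssim J^{-1}$. Since $|(-\Delta)^{s/2}\chi_0(x)|\lesssim(1+|x|)^{-d-s}$, summing over $j$ gives

$$|(-\Delta)^{s/2}\chi(x)|\lesssim J^{-1}(r+|x|)^{-s}(1+|x|)^{-d}.$$

As $sq'=d$, the $L^{q'}$-norm of this function is $\lesssim J^{-1+1/q'}\simeq\kappa(r)$.

For $\phi\in C_c^\infty(\mathcal O\cap B)$ we have $\xi(\phi)=\langle\phi\xi,\chi\rangle$. Hence (3) implies $[\xi]\lesssim C$.

The same argument proves necessity in (b) and (c). Indeed, $\chi_0(\cdot/r)$ has norm $\lesssim r^a$ in $B^s_{q',\eta'}$ for $r\le1$, and in $\dot H^{s,q'}$ for all $r>0$.

## 3. Sufficiency in Theorem 1(a)

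Assume $[\xi]\le1$ and fix $g\in L^\eta(\mathcal O)$. Write

$$\|\cdot\|_\Omega=\|\cdot\|_{L^p(\Omega)},\qquad\nu(E)=\int_E|g|^\eta,\qquad v=\min(p,q)>\eta .$$

Let $\mathcal D_j$ be the half-open dyadic cubes $Q$ of side $\ell(Q)=2^{-j}$, and let $\mathcal D=\bigcup_{j\ge0}\mathcal D_j$. Put

$$w_j=2^{jaq},\qquad W_j=w_0+\dots+w_j .$$

For every sign of $a$ we have $\kappa(2^{-j})\simeq W_j^{-1/q}$. Covering a cube by boundedly many balls, we obtain

$$\|\xi(f)\|_\Omega\lesssim W_j^{-1/q}\|f\|_\eta\qquad\text{for }f\in L^\eta(\mathcal O\cap Q),\ Q\in\mathcal D_j. \tag{4}$$

### 3.1. Three standard tools

**Minkowski's inequality.** For $1\le t\le v$ and random variables $X_n$,

$$\big\|\,\|(X_n)\|_{\ell^q}\big\|_\Omega\le\big\|\,\|(X_n)\|_{\ell^t}\big\|_\Omega\le\Big(\sum_n\|X_n\|_\Omega^t\Big)^{1/t}. \tag{5}$$

**The Christ–Kiselev inequality** [7, Theorem 1.1]. If $T:L^\eta\to L^p$ is bounded and linear, $\eta<p$, and $(A_j)$ is a nested sequence of measurable sets, then

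$$\big\|\sup_j|T(f1_{A_j})|\big\|_p\lesssim_{\eta,p}\|T\|\,\|f\|_\eta .$$

**Wavelets** [14, Theorem 1.64]. Fix a sufficiently smooth inhomogeneous Daubechies basis $\{|Q|^{-1/2}\psi_Q^i\}$ of $L^2(\mathbb R^d)$. Here $Q\in\mathcal D$, the index $i$ takes at most $2^d$ values, and scaling functions occur only at level $0$. Each $\psi_Q^i$ is supported in a fixed dilate of $Q$, and $|\psi^i_Q|+\ell(Q)|\nabla\psi^i_Q|\lesssim1$. Finite sums $u=\sum c_Q^i|Q|^{-1}\psi_Q^i$ satisfy

$$\|u\|_{H^{-s,q}}\lesssim\Big\|\sum_{Q,i}|Q|^{s/d-1}|c_Q^i|1_Q\Big\|_q,\qquad
\|u\|^\eta_{B^{-s}_{q,\eta}}\lesssim\sum_{j\ge0}2^{ja\eta}\Big(\sum_{Q\in\mathcal D_j,\,i}|c_Q^i|^q\Big)^{\eta/q}. \tag{6}$$

In the first estimate we have enlarged the usual $\ell^2$-sum to an $\ell^1$-sum.

### 3.2. One chain

Call a family $(\theta_Q)_{Q\in\mathcal D}$ *adapted* if $\theta_Q$ vanishes outside $Q$, $|\theta_Q|\le1$, and

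$$|\theta_Q(x)-\theta_Q(y)|\le|x-y|/\ell(Q)\qquad(x,y\in Q).$$

Fix such a family and put $Z_Q=|\xi(g\theta_Q)|$.

**Lemma 6.** If $Q_{j_0}\supset Q_{j_0+1}\supset\cdots$ with $Q_j\in\mathcal D_j$, then

$$\Big\|\sum_{j\ge j_0}|Q_j|^{s/d-1}Z_{Q_j}1_{Q_j}\Big\|_{L^p(\Omega;L^q)}\lesssim\nu(Q_{j_0})^{1/\eta}.$$

*Proof.* Call the sum $S$. The shells $E_k=Q_k\setminus Q_{k+1}$ partition $Q_{j_0}$ up to a null set.

*Step 1: reduction to a sequence norm.* Since $d-s=d/q+a$, on $E_k$ we have $S=\sum_{j_0\le j\le k}2^{jd/q}w_j^{1/q}Z_{Q_j}$. Also $|E_k|\le2^{-kd}$. Young's inequality for sequences gives

$$\|S\|_q\le\Big\|\Big(\sum_{j_0\le j\le k}2^{-(k-j)d/q}w_j^{1/q}Z_{Q_j}\Big)_k\Big\|_{\ell^q}\lesssim\Big(\sum_jw_jZ_{Q_j}^q\Big)^{1/q}. \tag{7}$$

*Step 2: a maximal estimate.* We claim that for $i\ge j_0$ and $f\in L^\eta(\mathcal O\cap Q_i)$,

$$\Big\|\sup_{j\ge j_0}|\xi(f\theta_{Q_j})|\Big\|_\Omega\lesssim W_i^{-1/q}\|f\|_\eta . \tag{8}$$

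Let $x_0$ be the common point of the closures $\overline{Q_j}$. Let $c_j$ be the value at $x_0$ of the continuous extension of $\theta_{Q_j}|_{Q_j}$, and write

$$\theta_{Q_j}=c_j1_{Q_j}+e_j .$$

Since $|c_j|\le1$, the terms $c_j1_{Q_j}$ satisfy (8) by (4) and the Christ–Kiselev inequality.

On $E_k$ we have $|e_j|\le\sqrt d\,2^{j-k}$ for $j\le k$, and $e_j=0$ for $j>k$. Thus $\sum_j|e_j|^\eta\lesssim1$ almost everywhere. By (5) with $t=\eta$, and then (4),

$$\Big\|\sup_j|\xi(fe_j)|\Big\|_\Omega\lesssim W_i^{-1/q}\Big(\sum_j\|fe_j\|_\eta^\eta\Big)^{1/\eta}\lesssim W_i^{-1/q}\|f\|_\eta .$$

This proves (8).

*Step 3: grouping the scales.* For $n\ge0$ put

$$I_n=\{j\ge j_0:2^n\le W_j^{1/q}<2^{n+1}\},\qquad F_n=\bigcup_{k\in I_n}E_k,\qquad Y_n=\sup_j|\xi(g1_{F_n}\theta_{Q_j})| .$$

The sets $I_n$ partition $\{j\ge j_0\}$; they may be empty or infinite. If $I_n$ is empty, then $Y_n=0$. Otherwise $F_n\subseteq Q_{\min I_n}$, so (8) gives

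$$\|2^nY_n\|_\Omega\lesssim\nu(F_n)^{1/\eta}.$$

For $j\in I_n$ we have $g\theta_{Q_j}=\sum_{m\ge n}g1_{F_m}\theta_{Q_j}$ in $L^\eta$. Hence $Z_{Q_j}\le\sum_{m\ge n}Y_m$ almost surely. Moreover $\sum_{j\in I_n}w_j\le2^{(n+1)q}$. Therefore

$$\Big(\sum_jw_jZ_{Q_j}^q\Big)^{1/q}\le2\Big\|\Big(\sum_{m\ge n}2^{n-m}\,2^mY_m\Big)_n\Big\|_{\ell^q}\le4\,\|(2^nY_n)\|_{\ell^q}.$$

By (5) with $t=\eta$, the $L^p(\Omega)$-norm of the right side is $\lesssim(\sum_n\nu(F_n))^{1/\eta}=\nu(Q_{j_0})^{1/\eta}$. Together with (7), this proves the lemma. ∎

### 3.3. The whole tree

**Proposition 7.** For every adapted family,

$$\Big\|\sum_{Q\in\mathcal D}|Q|^{s/d-1}Z_Q1_Q\Big\|_{L^p(\Omega;L^q)}\lesssim\|g\|_\eta .$$

*Proof.* Normalise $\nu(\mathbb R^d)=1$. For each cube, choose one child of maximal $\nu$-measure and call it *heavy*. Call all other cubes, including those in $\mathcal D_0$, *light*.

Each light cube $P$ starts an infinite chain, obtained by repeatedly passing to the heavy child. These chains partition $\mathcal D$. Let $S_P$ be the part of the sum belonging to the chain of $P$. It vanishes outside $P$, and Lemma 6 gives

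$$\|S_P\|_{L^p(\Omega;L^q)}\lesssim\nu(P)^{1/\eta}.$$

In particular, chains with $\nu(P)=0$ contribute nothing.

For $k\ge0$, let $\mathcal P_k$ be the set of light cubes with $2^{-k-1}<\nu(P)\le2^{-k}$. If $P'\subsetneq P$ and $P'$ is light, then $P$ also contains the heavy sibling of $P'$. Thus $\nu(P')\le\nu(P)/2$.

It follows that the cubes of $\mathcal P_k$ are pairwise disjoint, and so $\#\mathcal P_k\le2^{k+1}$. Disjointness and (5) with $t=v$ give

$$\Big\|\sum_{P\in\mathcal P_k}S_P\Big\|_{L^p(\Omega;L^q)}=\Big\|\Big(\sum_{P\in\mathcal P_k}\|S_P\|_q^q\Big)^{1/q}\Big\|_\Omega\lesssim2^{k/v}\,2^{-k/\eta}.$$

This is summable in $k$ because $v>\eta$. ∎

### 3.4. Construction of $g\xi$

For $k\in\mathbb Z^d$ write $Q^k=Q+k\ell(Q)$. Cutting each wavelet along the cubes of its own level gives

$$\psi_Q^i=C_0\sum_{|k|\le C_0}\theta^{i,k}_{Q^k}, \tag{9}$$

where $C_0$ is fixed and each family $(\theta_Q^{i,k})_Q$ is adapted.

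For $b_Q\ge0$ and $|k|\le C_0$ we have

$$\Big\|\sum_Qb_Q1_{Q^{-k}}\Big\|_q\lesssim\Big\|\sum_Qb_Q1_Q\Big\|_q .$$

To see this, pair with $0\le h\in L^{q'}$ and use $\int_{Q^{-k}}h\lesssim\int_Q\mathsf Mh$, where $\mathsf M$ is the Hardy–Littlewood maximal operator.

Proposition 7 therefore remains true with $Z_Q$ replaced by $\sum_i|\xi(g\psi_Q^i)|$. By (6) and dominated convergence, the series

$$U=\sum_{Q,i}\xi(g\psi_Q^i)\,|Q|^{-1}\psi_Q^i \tag{10}$$

converges unconditionally in $L^p(\Omega;H^{-s,q})$, with norm $\lesssim\|g\|_\eta$.

Let $\varphi\in C_c^\infty(\mathbb R^d)$, and let $\varphi_J$ be its wavelet expansion up to level $J$. These are finite sums supported in a fixed bounded set. They converge uniformly to $\varphi$: the wavelets of level $j\ge1$ have mean zero, so that level contributes $O(2^{-j})$. Consequently

$$\langle U,\varphi\rangle=\lim_J\xi(g\varphi_J)=\xi(g\varphi)\quad\text{in }L^p(\Omega).$$

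Thus $U=g\xi$, and Theorem 1(a) is proved. ∎

## 4. The Besov and homogeneous estimates

### 4.1. Proof of Theorem 1(b)

Keep the notation of Section 3 and assume $a>0$. For bounded measurable $E$ put

$$N(E)=\sup\{\|\xi(g\theta1_E)\|_\Omega:\ \theta\text{ measurable},\ |\theta|\le1\}.$$

This set function is finitely subadditive. By (4),

$$N(E)\lesssim2^{-ja}\nu(E)^{1/\eta}\qquad\text{if }E\subseteq Q\in\mathcal D_j. \tag{11}$$

We shall prove

$$\sum_{j\ge0}2^{ja\eta}\Big(\sum_{Q\in\mathcal D_j}N(Q)^v\Big)^{\eta/v}\lesssim\nu(\mathbb R^d). \tag{12}$$

By (5), (6) and (9), this implies that (10) converges in $L^p(\Omega;B^{-s}_{q,\eta})$ with the required bound.

By monotone convergence, we may restrict (12) to $j\le J$ and assume that $g$ vanishes outside a finite union $V$ of cubes of $\mathcal D_0$. From now on, all cubes lie in $V$ and have level at most $J$.

Among measurable partitions $(A_P)_P$ of $V$ indexed by these cubes, with $A_P\subseteq P$ and empty sets allowed, choose one minimising

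$$\sum_P\ell(P)^{a/2}\,\nu(A_P)^{1/\eta}.$$

A minimiser exists. Indeed, the expression is a continuous function of the finitely many numbers $\nu(A_P\cap Q)$, $Q\in\mathcal D_J$, and these range over a compact polytope because $\nu$ has no atoms.

Put $G_k=\bigcup_{P\in\mathcal D_k}A_P$. Minimality has two consequences.

First, let $Q\subsetneq P$ and $\tau=\nu(A_P\cap Q)>0$. Move $A_P\cap Q$ from $A_P$ to $A_Q$. The term of $Q$ increases by at most $\ell(Q)^{a/2}\tau^{1/\eta}$. By concavity, the term of $P$ decreases by at least $\eta^{-1}\ell(P)^{a/2}\nu(A_P)^{-1/\eta'}\tau$. Hence

$$\nu(A_P\cap Q)\le\eta^{\eta'}\big(\ell(Q)/\ell(P)\big)^{a\eta'/2}\,\nu(A_P). \tag{13}$$

Second, let $Q\in\mathcal D_j$ and $k>j$. Moving all of $G_k\cap Q$ to $A_Q$ shows that

$$\sum_{P\in\mathcal D_k,\ P\subseteq Q}\nu(A_P)^{1/\eta}\le2^{(k-j)a/2}\,\nu(G_k\cap Q)^{1/\eta}. \tag{14}$$

For $k=j$, (14) is an identity.

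Split $Q\in\mathcal D_j$ into the sets $G_k\cap Q$ with $k<j$ and the sets $A_P$ with $P\subseteq Q$. By (11) and (14),

$$2^{ja}N(Q)\lesssim\sum_{k<j}\nu(G_k\cap Q)^{1/\eta}+\sum_{k\ge j}2^{-(k-j)a/2}\nu(G_k\cap Q)^{1/\eta}.$$

Next,

$$\Big(\sum_{Q\in\mathcal D_j}\nu(G_k\cap Q)^{v/\eta}\Big)^{1/v}\le\nu(G_k)^{1/v}\max_{Q\in\mathcal D_j}\nu(G_k\cap Q)^{1/\eta-1/v}.$$

The right side is always at most $\nu(G_k)^{1/\eta}$. For $k<j$, (13) bounds it by a constant times $2^{-\delta_0(j-k)}\nu(G_k)^{1/\eta}$, where $\delta_0=\frac{a\eta'}2(\frac1\eta-\frac1v)>0$. With $\delta=\min(\delta_0,a/2)$ we conclude that

$$2^{ja}\Big(\sum_{Q\in\mathcal D_j}N(Q)^v\Big)^{1/v}\lesssim\sum_k2^{-\delta|j-k|}\nu(G_k)^{1/\eta}.$$

The sets $G_k$ are disjoint, so Young's inequality in $\ell^\eta$ proves (12). ∎

### 4.2. Proof of Theorem 1(c)

Since $0<s<d/q'$, the space $\dot H^{-s,q}$ is the separable space of distributions with finite norm

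$$\|u\|_{\dot H^{-s,q}}=\sup\{|\langle u,\varphi\rangle|:\varphi\in C_c^\infty,\ \|(-\Delta)^{s/2}\varphi\|_{q'}\le1\}.$$

For $\lambda\in\mathbb N$ put

$$\xi_\lambda(\phi)=\lambda^{-a-d/\eta}\xi(\phi(\cdot/\lambda)),\qquad g_\lambda=\lambda^{d/\eta}g(\lambda\cdot),\qquad\varphi_\lambda=\lambda^a\varphi(\lambda\cdot).$$

If $\xi$ satisfies (2) for all radii, then so does $\xi_\lambda$ on $\lambda^{-1}\mathcal O$, with the same constant. Also $\|g_\lambda\|_\eta=\|g\|_\eta$, and

$$\langle g\xi,\varphi\rangle=\langle g_\lambda\xi_\lambda,\varphi_\lambda\rangle,\qquad\|\varphi_\lambda\|_{H^{s,q'}}\simeq\lambda^{-s}\|\varphi\|_{q'}+\|(-\Delta)^{s/2}\varphi\|_{q'} .$$

Hence, almost surely,

$$\|g\xi\|_{\dot H^{-s,q}}\lesssim\liminf_{\lambda\to\infty}\|g_\lambda\xi_\lambda\|_{H^{-s,q}}.$$

Part (a) and Fatou's lemma give the estimate. Strong measurability follows from Pettis's theorem. ∎

## 5. Gaussian noise

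**Proof of Theorem 2.** The $\gamma$-norm dominates the operator norm. Applying Section 2 to each deterministic field $Rh$ shows that the second quantity dominates a constant multiple of $\|R\|_{\mathcal M}$.

Suppose $\|R\|_{\mathcal M}<\infty$, and define $\xi(\phi)=\sum_n\gamma_n\langle Rh_n,\phi\rangle$. With $p=\max(2,q)$,

$$\|\xi(\phi)\|_{L^p(\Omega)}\simeq\Big(\sum_n|\langle Rh_n,\phi\rangle|^2\Big)^{1/2}=\sup_{\|h\|\le1}|\langle Rh,\phi\rangle| .$$

Thus $[\xi]\simeq\|R\|_{\mathcal M}$ by duality. Theorem 1 gives $g\xi\in L^2(\Omega;H^{-s,q})$ with the required bound. Testing against $\varphi\in C_c^\infty$ shows that

$$\mathbb E(g\xi\mid\gamma_1,\dots,\gamma_N)=\sum_{n\le N}\gamma_n\,gRh_n .$$

Martingale convergence now gives convergence of the series. The Besov and homogeneous cases are identical. ∎

**Proof of Corollary 3.** Put $b=d/\eta'-d/\zeta^*$. Condition (P) says that $b\ge a$ and $b\ge0$, with at least one inequality strict. Considering the three signs of $a$, we see that

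$$\text{(P)}\iff\sup_{0<r\le1}r^b/\kappa(r)<\infty. \tag{15}$$

When $b\ge0$, Hölder's inequality gives $\|Rh\|_{L^{\eta'}(B(x,r))}\lesssim r^b\|Rh\|_{\zeta^*}$ for all $r>0$. This proves the first assertion and, when $b=a$, its homogeneous version.

*Item 1.* We use the level-set argument of Chemin and Xu [5]; see also Rumin [12]. Normalise $K_\zeta(\mu)=1$ and discard indices with $\mu_n=0$. Let $u=\sum_n\mu_nc_nf_n$ be a finite sum with $\|c\|_{\ell^2}=1$. For $t>0$, almost everywhere,

$$\sum_{|\mu_n|>t}|\mu_nf_n|^2\le\sum_{k\ge0}(2^{k+1}t)^2(2^kt)^{-\zeta}=C_\zeta^2\,t^{2-\zeta}.$$

Put $\lambda(t)=2C_\zeta t^{1-\zeta/2}$, a decreasing bijection of $(0,\infty)$. By Cauchy–Schwarz, the part of $u$ with $|\mu_n|>t$ is bounded by $\lambda(t)/2$. Chebyshev's inequality and orthonormality give

$$|\{|u|>\lambda(t)\}|\le4\lambda(t)^{-2}\sum_{|\mu_n|\le t}|\mu_nc_n|^2.$$

Since $(1-\zeta/2)(\zeta^*-2)=-2$, it follows that

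$$\|u\|_{\zeta^*}^{\zeta^*}\lesssim\sum_n|\mu_nc_n|^2\int_0^{\lambda(|\mu_n|)}\lambda^{\zeta^*-3}\,d\lambda\lesssim\sum_n|c_n|^2=1 .$$

So $c\mapsto\sum_n\mu_nc_nf_n$ maps $\ell^2$ into $L^{\zeta^*}$ with norm $\lesssim K_\zeta(\mu)$.

*Item 2.* Multipliers with symbol in weak $L^\zeta$ map $L^2$ into $L^{\zeta^*}$, by Hörmander's theorem [8, Theorem 1.11].

*Item 3.* The Dirichlet heat kernel is dominated by the free heat kernel. Hence $|Rh|\le(1-\Delta)^{-\alpha/2}|h|$, and Sobolev's inequality gives $R\in\mathcal L(L^2,L^{\zeta^*})$. So (P) is sufficient.

Conversely, fix $x_0\in\mathcal O$ and $0\ne f\in C_c^\infty(B(0,1))$. For small $r$, the function $f_r=f((\cdot-x_0)/r)$ lies in $C_c^\infty(\mathcal O)$, and

$$\|(1-\Delta_D)^nf_r\|_2\lesssim_n r^{d/2-2n}\qquad(n=0,1,2,\dots).$$

By the spectral theorem and Hölder's inequality, $h=(1-\Delta_D)^{\alpha/2}f_r$ satisfies $\|h\|_2\lesssim r^{d/2-\alpha}=r^{d/\zeta^*}$. On the other hand, $\|Rh\|_{L^{\eta'}(B(x_0,r))}\simeq r^{d/\eta'}$. Thus $r^b\lesssim\|R\|_{\mathcal M}\kappa(r)$, and (15) gives (P). ∎

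**Remark.** Corollary 3 contains (1). For $2<\zeta<\infty$, Chebyshev's inequality bounds $K_\zeta(\mu)$ by the sequence norm in (1). For $\zeta=2$ and $\zeta=\infty$, that norm bounds the $\ell^2\to L^{\zeta^*}$ operator norm directly. The abstract version in [1, §4.3] is also included, since interpolating the maps $R\mapsto Rh$ embeds $[\mathcal L(L^2,L^\infty),\mathcal L(L^2)]_{1-2/\zeta}$ into $\mathcal L(L^2,L^{\zeta^*})$.

**Proof of Corollary 4.** By Gaussianity,

$$\|\xi(\phi)\|_{L^p(\Omega)}^2\simeq\int\phi*\check\phi\,d\Gamma,\qquad\check\phi(x)=\phi(-x).$$

If $\phi$ is supported in a ball of radius $r$, the integral is at most

$$\Gamma(B(0,2r))\|\phi\|_2^2\lesssim\Gamma(B(0,2r))\,r^{d-2d/\eta}\|\phi\|_\eta^2 .$$

If $\phi\in C_c^\infty(B(0,r))$ and $1_{B(0,r/2)}\le\phi\le1$, the integral is $\gtrsim r^d\,\Gamma(B(0,r/4))$, while $\|\phi\|_\eta^2\simeq r^{2d/\eta}$. Since $\kappa(r/2)\simeq\kappa(r)$ and $\Gamma$ is locally finite, the stated condition is equivalent to $[\xi]<\infty$. ∎

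**Proof of Corollary 5.** For $q\ge2$ and $p>2$, stochastic maximal regularity [11] gives

$$\mathbb E\|u\|^p_{L^p(0,T;H^{1-s,q})}\lesssim_T\mathbb E\int_0^T\|M_{g(t)}R\|^p_{\gamma(\mathcal H,H^{-s,q})}\,dt .$$

Sufficiency therefore follows from Theorem 2.

For the converse, fix $g\in C_c^\infty$. Then $u$ is defined a priori by testing against Schwartz functions. The assumed estimate yields $t\in(T/2,T)$ with

$$\|u(t)\|_{L^2(\Omega;H^{1-s,q})}\le C'\|g\|_\eta,$$

where $C'$ is independent of $g$. Fix a unit vector $h\in\mathcal H$, and put $w=W(\cdot)h$ and $\Lambda=1-\Delta$. For a Schwartz function $\varphi$, let

$$y=\int_0^te^{-(t-\tau)}\Lambda e^{-(t-\tau)\Lambda}\varphi\,dw(\tau).$$

The square-function formula for Gaussian integrals and the Littlewood–Paley inequality for $\Lambda$ [9, Chapters 9–10] give

$$\|y\|_{L^2(\Omega;H^{s-1,q'})}\lesssim\Big\|\Big(\int_0^\infty|\Lambda^{1/2}e^{-\sigma\Lambda}\Lambda^{s/2}\varphi|^2d\sigma\Big)^{1/2}\Big\|_{q'}\lesssim\|\varphi\|_{H^{s,q'}} .$$

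By the Itô isometry,

$$\mathbb E\langle u(t),y\rangle=\int_0^t\langle gRh,\Lambda e^{-2\sigma\Lambda}\varphi\rangle\,d\sigma=\tfrac12\langle gRh,(1-e^{-2t\Lambda})\varphi\rangle .$$

The operator $1-e^{-2t\Lambda}$ is a bijection of the Schwartz space, and its inverse has norm at most $(1-e^{-T})^{-1}$ on $H^{s,q'}$. Hence $\|gRh\|_{H^{-s,q}}\lesssim_TC'\|g\|_\eta$. Theorem 2 now gives $\|R\|_{\mathcal M}<\infty$. ∎

## 6. Sharpness of Theorem 1

In all three examples $\mathcal O=\mathbb R^d$.

**The theorem fails for $\eta=q$.** Let $\xi$ be white noise, $\eta=q>2$ and $s=d/2$. Then $a=d/2-d/q$, and (2) holds by Hölder's inequality. However, (3) requires $s>d/2$ by [1, Proposition 3.2]. The range $\eta\ge q$, which also lies outside (1), therefore needs a different criterion. We do not treat it here.

**The theorem fails for $p=\eta$.** Let $0<a<d/\eta'$, let $Y$ be uniform on the unit cube, and put $\xi(x)=|x-Y|^{a-d}$. Let $\phi$ be supported in a ball of radius $r$. Splitting the kernel at $|x|=r$ and applying Young's inequality gives

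$$\|\xi(\phi)\|_{L^\eta(\Omega)}\le\big\||\cdot|^{a-d}*\phi\big\|_\eta\lesssim r^a\|\phi\|_\eta+r^{a-d/\eta'}\|\phi\|_1\lesssim r^a\|\phi\|_\eta .$$

So (2) holds with $p=\eta$. Now take $0\le g\in C_c^\infty$ equal to $1$ near the cube. The Bessel kernel is positive and comparable to $|x|^{s-d}$ near $0$. Hence, for $x$ near $Y$,

$$(1-\Delta)^{-s/2}(g\xi)(x)\gtrsim|x-Y|^{s+a-d}=|x-Y|^{-d/q}.$$

Thus $g\xi\notin H^{-s,q}$ for every value of $Y$.

**The Besov index cannot be lowered.** Let $0<a\le d/\eta'$. The deterministic field $\xi(x)=|x|^{a-d/\eta'}$ satisfies (2) by Hölder's inequality. Take a nonzero smooth $\phi\ge0$ supported in $\{1/2<|x|<1\}$, and a finite sum

$$g=\sum_{j\ge0}c_j2^{jd/\eta}\phi(2^j\cdot),\qquad c_j\ge0 .$$

Then $\|g\|_\eta\simeq\|c\|_{\ell^\eta}$. By positivity, $e^{4^{-j}\Delta}(g\xi)\gtrsim c_j2^{j(d-a)}$ on $B(0,2^{-j})$. The heat-semigroup description of Besov spaces of negative order gives

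$$\|g\xi\|_{B^{-s}_{q,\rho}}\simeq\big\|\big(2^{-js}\|e^{4^{-j}\Delta}(g\xi)\|_q\big)_{j\ge0}\big\|_{\ell^\rho}\gtrsim\|c\|_{\ell^\rho}.$$

An estimate by $\|g\|_\eta$ therefore forces $\rho\ge\eta$. Multiplying $\xi$ by one standard Gaussian variable gives the same conclusion for Theorem 2.
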